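# A Short Proof of the Heavy-Traffic Queue Length Formula for an Incompletely Saturated Switch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the MaxWeight algorithm in an input-queued switch, a standard model of routers and data center networks. Maguluri, Burle and Srikant found the heavy-traffic limit of certain weighted sums of the mean queue lengths when only some ports saturate, each at its own rate. We give a short proof of their theorem in its full generality. State space collapse and the required integrability both follow from one elementary inequality, with no tail bound for Markov chains and no calculus of projections onto cones. The error term obtained is $O(\epsilon^{-1/3})$, compared with $O(\epsilon^{-1/2})$ in the original proof.

## 1 Introduction

An $n\times n$ switch moves packets from $n$ inputs to $n$ outputs, using one matching in each time slot. It describes the fabric of a router and, in idealized form, the network of a data center. It is also a basic test case for heavy-traffic theory, because several ports can be bottlenecks at once. The queue length vector then concentrates near a multi-dimensional cone, a phenomenon known as state space collapse.

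Maguluri and Srikant [2] determined the heavy-traffic limit of the mean total queue length under MaxWeight when every port saturates at the same rate. Maguluri, Burle and Srikant [1, Theorem 1] treated the incompletely saturated switch with arbitrary saturation rates. Their proof has two stages. The first bounds the moments of the distance from the queue length vector to the cone. It uses the polar decomposition with respect to the cone, drift estimates from [2], and a tail bound for Markov chains. The second sets the steady-state drift of a quadratic test function to zero. It needs a separate integrability lemma and a long variance calculation.

The purpose of this paper is to give a simpler proof of that theorem. We keep the test function of [1] and replace the machinery around it, using three observations.

1. There is no need to follow the projection onto the cone as the queues move. We measure the next state against the point of the cone nearest to the *current* state. Unused service can only reduce this distance, and squaring the resulting inequality gives a third moment bound.
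2. The same bound can be applied at the arrival rate itself. There no port is saturated and the cone is $\{0\}$, so the bound gives the integrability of the test function.
3. The schedule disappears if the queue recursion is projected before it is squared. The variance term is then read off from one matrix inverse.

Section 2 describes the model and the two standard tools that we use. Section 3 proves the theorem, with a short matrix calculation placed in the appendix. Section 4 compares the proof with the earlier one and gives some extensions, and Section 5 concludes.

### 1.1 Related Work

The stability of MaxWeight is due to Tassiulas and Ephremides [3], and to McKeown et al. [4] for the switch. Its heavy-traffic behavior was studied through fluid and diffusion scalings by Stolyar [5] and by Shah and Wischik [6]. Eryilmaz and Srikant [7] developed the steady-state drift method, which extends Kingman's argument for a single queue and underlies [1, 2].

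The closest later work is that of Hurtado-Lange and Maguluri [8]. They extend the formula to generalized switches with arrival rates $(1-\epsilon)\nu$ and express it through a projection matrix, as we also do. In the same setting, Hurtado-Lange, Varma and Maguluri [9] reduce the error to $O(\log(1/\epsilon))$. The papers [1, 2, 7, 8, 9] all derive collapse from the tail bounds of Hajek [10] or of Bertsimas, Gamarnik and Tsitsiklis [11]. The transform method [12, 13] changes the test function and takes collapse as an input.

Several of our devices are known in other settings. Holding the nearest point fixed for one step is the idea behind Blackwell's approachability theorem [14], which Walton and Xu [15] relate to the stability of MaxWeight. It is also the usual way to analyze subgradient methods, and Huang and Neely [16] use an estimate of this kind to show that queues stay near a Lagrange multiplier. Wang and Maguluri [17] use polynomial Lyapunov functions to prove collapse in load balancing with abandonment. Up to its constant, the inequality in Lemma 3 below appears in [1, 2], with a different proof. Our contribution is the short route to the theorem that these ideas give when combined.

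## 2 System Model and Background

This section recalls the model of [1] and states the background results.

*Note on Notation:* Vectors in $\mathbb R^{n^2}$ are written as $n\times n$ matrices, with $\langle x,y\rangle=\sum_{ij}x_{ij}y_{ij}$ and Euclidean norm $\|x\|$. Inequalities and maxima of matrices are entrywise. A *port* $p$ is a row or a column. The matrix $e_p$ has ones on $p$ and zeros elsewhere, so $\|e_p\|=\sqrt n$. The matrix $\chi^{(ij)}$ has a single one, in position $(i,j)$. A minimum over the empty set is $+\infty$.

### 2.1 The Switch Model and the MaxWeight Algorithm

Let $q=q(t)$ be the matrix of queue lengths at the start of slot $t$. MaxWeight selects a permutation matrix $s$ that maximizes $\langle q,s\rangle$, breaking ties at random. A matrix $a$ of packets then arrives, independently of $s$ and of the past. The arrival matrices are i.i.d. over time. Their entries are independent integers in $[0,a_{\max}]$, where $a_{\max}\ge1$, with means $\lambda_{ij}$ and variances $\sigma_{ij}^2$. The next state is

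$$
q^+=\max\{q+a-s,\,0\}=q+a-s+u, \tag{1}
$$

which defines the unused service $u$. We will use the immediate consequences

$$
u_{ij}\in\{0,1\},\qquad q^+_{ij}u_{ij}=0,\qquad \langle s,e_p\rangle=1,\qquad \|a-s\|\le b\triangleq na_{\max}.
$$

The capacity region is $\mathcal C=\{\mu\ge0:\langle\mu,e_p\rangle\le1\text{ for all }p\}$. We always assume that $\langle\lambda,e_p\rangle<1$ for all $p$. The chain started from the empty state is then positive recurrent and converges in distribution to a stationary random matrix $\bar q$ [3, 4].

### 2.2 Duality for maximum weight matchings

The only fact about matchings that we need is linear programming duality for the assignment problem.

**Lemma 1** (Egerváry; see [18, Theorem 17.1]). *Let $q\ge0$, and let $s$ maximize $\langle q,s\rangle$ over permutation matrices. There are numbers $w_p\ge0$, one for each port, such that*

$$
q\le\sum_p w_pe_p\qquad\text{and}\qquad\langle q,s\rangle=\sum_p w_p .
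$$

### 2.3 Moment bounds from a drift inequality

The following comparison lemma is standard (see [19, Chapter 14]).

**Lemma 2.** *Let $V$ and $f$ be nonnegative functions of the state, and let $c$ be a constant. If $\mathbb E[V(q^+)\mid q]\le V(q)-f(q)+c$ for every state $q$, then $\mathbb E f(\bar q)\le c$.*

*Proof.* Start from $q(0)=0$ and sum over time to get $\sum_{t<T}\mathbb Ef(q(t))\le V(0)+cT$. Hence $\liminf_t\mathbb Ef(q(t))\le c$. Since $\mathbb P(q(t)=q)\to\mathbb P(\bar q=q)$ for each $q$, Fatou's lemma gives the claim. ∎

## 3 Incompletely Saturated Switch

For $\mu\in\mathcal C$, let $L(\mu)=\{p:\langle\mu,e_p\rangle=1\}$ be the set of ports that $\mu$ saturates. Fix $\nu\in\mathcal C$ with positive entries such that $L=L(\nu)$ consists of the first $n_1<n$ rows and the first $n_2<n$ columns.

Fix also a saturation rate matrix $k\ge0$ with $\sum_{ij}k_{ij}=n$, and put $\kappa_p=\langle k,e_p\rangle$. We take $\kappa_p>0$ for $p\in L$. This is implicit in [1], where the chain is positive recurrent, since otherwise port $p$ would have load one. Let

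$$
\nu'_{\min}=\min\Big\{\min_{ij}\nu_{ij},\ \min_{p\notin L}\big(1-\langle\nu,e_p\rangle\big)\Big\},\qquad \epsilon_1=\frac{\nu'_{\min}}{2\|k\|}.
$$

We consider switches indexed by $0<\epsilon\le\epsilon_1$, with arrival rates $\lambda^{(\epsilon)}=\nu-\epsilon k$, variance matrices $(\sigma^{(\epsilon)})^2$ and a common bound $a_{\max}$. Each $\lambda^{(\epsilon)}$ has positive entries and saturates no port.

### 3.1 State Space Collapse

We work at an arbitrary $\mu\in\mathcal C$ with positive entries, because the result will be used at two different points. Define

$$
\mathcal K_\mu=\Big\{\sum_{p\in L(\mu)}w_pe_p:\ w_p\ge0\Big\},\qquad d_\mu(q)=\min_{x\in\mathcal K_\mu}\|q-x\|,
$$

$$
\theta_\mu=\min\Big\{\min_{ij}\mu_{ij},\ \min_{p\notin L(\mu)}\frac{1-\langle\mu,e_p\rangle}{\sqrt n}\Big\}\in(0,1].
$$

The first step shows that the MaxWeight schedule outweighs $\mu$ by a fixed multiple of the distance to the cone.

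**Lemma 3.** *If $s$ is a MaxWeight schedule for $q\ge0$, then $\langle q,s-\mu\rangle\ge\theta_\mu d_\mu(q)$.*

*Proof.* Take $w$ from Lemma 1, and let $r=\sum_pw_pe_p-q\ge0$. Then

$$
\begin{aligned}
\langle q,s-\mu\rangle&=\sum_{p\notin L(\mu)}w_p\big(1-\langle\mu,e_p\rangle\big)+\langle r,\mu\rangle\\
&\ge\theta_\mu\Big(\sum_{p\notin L(\mu)}\|w_pe_p\|+\|r\|\Big)
\ \ge\ \theta_\mu\Big\|\sum_{p\notin L(\mu)}w_pe_p-r\Big\|.
\end{aligned}
$$

The matrix in the last norm equals $q-\sum_{p\in L(\mu)}w_pe_p$, so its norm is at least $d_\mu(q)$. ∎

**Proposition 1.** *If $\|\lambda-\mu\|\le\theta_\mu/2$, then $\mathbb E\big[d_\mu(\bar q)^3\big]\le(4b^2/\theta_\mu)^3$.*

*Proof.* Condition on the state $q$ and the schedule $s$. Let $x$ be the point of $\mathcal K_\mu$ nearest to $q$, and write

$$
y=q-x,\qquad d=\|y\|,\qquad z=a-s,\qquad\theta=\theta_\mu .
$$

Since $x\ge0$, replacing the negative entries of $q+z$ by zero cannot increase its distance from $x$. So (1) gives

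$$
d_\mu(q^+)^2\le\|q^+-x\|^2\le\|y+z\|^2\le d^2+b^2+2\langle y,z\rangle. \tag{2}
$$

Both $s$ and $\mu$ sum to one on each port of $L(\mu)$, so $\langle x,s-\mu\rangle=0$. Lemma 3 now yields

$$
\mathbb E\langle y,z\rangle=\langle y,\lambda-\mu\rangle-\langle q,s-\mu\rangle\le-\theta d/2. \tag{3}
$$

Square (2) and take expectations, using (3) and $|\langle y,z\rangle|\le bd$:

$$
\begin{aligned}
\mathbb E\big[d_\mu(q^+)^4\big]&\le(d^2+b^2)^2-2\theta d\,(d^2+b^2)+4b^2d^2\\
&\le d^4-2\theta d^3+6b^2d^2+b^4\\
&\le d^4-\theta d^3+33\,b^6/\theta^2 .
\end{aligned} \tag{4}
$$

The last step holds because $\theta\le1\le b$ and the maximum of $6b^2d^2-\theta d^3$ over $d\ge0$ is $32b^6/\theta^2$. The bound does not depend on $s$. Lemma 2, with $V=d_\mu^4$ and $f=\theta d_\mu^3$, gives $\mathbb E[d_\mu(\bar q)^3]\le33b^6/\theta^3$. ∎

Applying the proposition twice shows that, for some $M$ independent of $\epsilon$,

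$$
\mathbb E\|\bar q^{(\epsilon)}\|^3<\infty\qquad\text{and}\qquad\mathbb E\big[d_\nu(\bar q^{(\epsilon)})^3\big]\le M^3\qquad(0<\epsilon\le\epsilon_1). \tag{5}
$$

First take $\mu=\lambda^{(\epsilon)}$. Its cone is $\{0\}$, so $\mathbb E\|\bar q^{(\epsilon)}\|^3\le(4b^2/\theta_{\lambda^{(\epsilon)}})^3$. Next take $\mu=\nu$. This gives the second bound, with constant $4b^2/\theta_\nu$, whenever $\epsilon\le\epsilon_0\triangleq\theta_\nu/(2\|k\|)$. On the remaining compact interval $[\epsilon_0,\epsilon_1]$, the first application suffices, because $d_\nu(q)\le\|q\|$ and $\theta_{\lambda^{(\epsilon)}}$ is positive and continuous in $\epsilon$.

### 3.2 Asymptotically Tight Bounds under MaxWeight

We can now prove Theorem 1 of [1]. With $D=n^2-n_1n_2$, define

$$
\zeta_{ij}=\begin{cases}
2-(2n-n_1-n_2)/D, & i\le n_1,\ j\le n_2,\\
1+n_2/D, & i\le n_1,\ j>n_2,\\
1+n_1/D, & i>n_1,\ j\le n_2,\\
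0, & i>n_1,\ j>n_2.
\end{cases} \tag{6}
$$

**Theorem 1.** *Consider the switches described above under MaxWeight. Let $\alpha\in\mathbb R^{n^2}$ satisfy $\langle\alpha,e_p\rangle=n\kappa_p$ for every $p\in L$. For all $0<\epsilon\le\nu'_{\min}/(2\|k\|)$,*

$$
\Big|\mathbb E\langle\bar q^{(\epsilon)},\alpha\rangle-\frac1{2\epsilon}\big\langle(\sigma^{(\epsilon)})^2,\zeta\big\rangle\Big|\le M\|\alpha\|+n^2+2n^2M\epsilon^{-1/3}, \tag{7}
$$

*where $M$ is the constant in (5). The right side is $o(1/\epsilon)$. Hence, if $(\sigma^{(\epsilon)})^2\to\sigma^2$,*

$$
\lim_{\epsilon\downarrow0}\epsilon\,\mathbb E\langle\bar q^{(\epsilon)},\alpha\rangle=\tfrac12\langle\sigma^2,\zeta\rangle .
$$

*If $i>n_1$ and $j>n_2$, then $\mathbb E\,\bar q^{(\epsilon)}_{ij}\le M$, and so $\epsilon\,\mathbb E\,\bar q^{(\epsilon)}_{ij}\to0$.*

*Proof.* Drop the superscript $(\epsilon)$ and consider one slot in steady state. Then $q$ and $q^+$ both have the law of $\bar q$, and by (5) all the expectations below are finite.

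Let $P$ be the orthogonal projection onto the linear span of $\{e_p:p\in L\}$. Two matrices with the same sums on the ports of $L$ have the same projection, so $Ps=P\nu$ and $P\alpha=nPk$. Projecting (1) therefore removes the schedule:

$$
Pq^+-Pu=Pq+P(a-\lambda)-\epsilon Pk. \tag{8}
$$

Taking means in (8) gives $\mathbb E[Pu]=\epsilon Pk$. Now take mean squared norms. The terms $\mathbb E\|Pq^+\|^2$ and $\mathbb E\|Pq\|^2$ cancel, and $a-\lambda$ is centered and independent of $q$. Writing $v=\mathbb E\|Pu\|^2-\|\mathbb E[Pu]\|^2$, we obtain

$$
2\epsilon\,\mathbb E\langle Pq,k\rangle=\mathbb E\|P(a-\lambda)\|^2-v+2\,\mathbb E\langle Pq^+,u\rangle .
$$

The entries of $a$ are independent, so $\mathbb E\|P(a-\lambda)\|^2=\sum_{ij}\sigma_{ij}^2\|P\chi^{(ij)}\|^2$. The coefficients are computed in the appendix.

**Lemma 4.** *For all $i$ and $j$, $\ n\|P\chi^{(ij)}\|^2=\zeta_{ij}$.*

Multiplying by $n/(2\epsilon)$ and using $n\langle Pq,k\rangle=\langle Pq,\alpha\rangle$, we reach the exact identity

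$$
\mathbb E\langle q,\alpha\rangle-\frac{\langle\sigma^2,\zeta\rangle}{2\epsilon}=\mathbb E\langle q-Pq,\alpha\rangle-\frac{nv}{2\epsilon}+\frac n\epsilon\,\mathbb E\langle Pq^+,u\rangle . \tag{9}
$$

We bound its three terms by the three terms of (7), in order.

The range of $P$ contains $\mathcal K_\nu$, so $\|q-Pq\|\le d_\nu(q)$. By (5), the first term is at most $M\|\alpha\|$ in absolute value.

Let $\hat u$ be $u$ with the entries in the block $i>n_1$, $j>n_2$ set to zero. Every matrix in the range of $P$ vanishes on that block, so $P\hat u=Pu$. The entries of $u$ are zero or one and $\mathbb E[Pu]=\epsilon Pk$, so

$$
\mathbb E\|\hat u\|^2\le\sum_{p\in L}\mathbb E\langle u,e_p\rangle=\epsilon\sum_{p\in L}\kappa_p\le2n\epsilon. \tag{10}
$$

Thus $0\le v\le2n\epsilon$, and the second term is at most $n^2$ in absolute value.

For the third term, $\langle q^+,\hat u\rangle=0$ gives

$$
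|\langle Pq^+,u\rangle|=|\langle Pq^+-q^+,\hat u\rangle|\le d_\nu(q^+)\,\|\hat u\|.
$$

Since $\|\hat u\|$ is either zero or at least one, $\|\hat u\|^{3/2}\le\|\hat u\|^2$. Hölder's inequality, (5) and (10) then give

$$
\frac n\epsilon\,\mathbb E\big[d_\nu(q^+)\|\hat u\|\big]\le\frac n\epsilon\,M(2n\epsilon)^{2/3}\le2n^2M\epsilon^{-1/3}.
$$

This proves (7).

Finally, if $i>n_1$ and $j>n_2$, every $x\in\mathcal K_\nu$ has $x_{ij}=0$. Hence $q_{ij}\le d_\nu(q)$, and $\mathbb E q_{ij}\le M$ by (5). ∎

## 4 Discussion

In this section we compare the two proofs and record three extensions, none of which is needed for Theorem 1. The table includes the steps that [1] imports from [2].

| Step | Proof in [1] | Present proof |
|---|---|---|
| Weight gained by MaxWeight | Perturbation of $\nu$ inside $\mathcal C$, using the polar cone | Duality identity in Lemma 3 |
| Drift toward the cone | Drifts of the squared norms of $q$ and of its cone projection, and a bound on increments | Inequalities (2) and (3) |
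| From drift to moments | Tail bound of [11] | Squaring (2) and summing over time |
| Integrability of the test function | A separate Lyapunov argument | Proposition 1 with $\mu=\lambda$ |
| Variance term | Orthonormal basis, covariance expansion and four cases | Recursion (8) and one matrix inverse |

The factor $\sqrt n$ in $\theta_\mu$ cannot be dropped. If $n_2=0$ and $q=e_p$ for an unsaturated row $p$, then $d_\nu(q)=\sqrt n$, while $\langle q,s-\nu\rangle=1-\langle\nu,e_p\rangle$. This factor is missing from a Cauchy–Schwarz step in the proof of Proposition 2 in the arXiv version of [1]. The theorem is unaffected, as our treatment of the interval $[\epsilon_0,\epsilon_1]$ shows.

The assumption $n_1,n_2<n$ is needed only for Lemma 4. The proof therefore also covers the completely saturated switch of [2] and [1, Corollary 5].

**Corollary 1.** *If $n_1=n_2=n$, then (7) holds with $\zeta_{ij}=2-1/n$ for all $i,j$.*

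*Proof.* In this case $(Px)_{ij}$ is the mean of row $i$ of $x$, plus the mean of column $j$, minus the mean of all entries. Indeed, this matrix lies in the span of the $e_p$ and has the same port sums as $x$. So $n\|P\chi^{(ij)}\|^2=n(P\chi^{(ij)})_{ij}=2-1/n$. ∎

Because no tail bound is used, the arrivals need not be bounded.

**Corollary 2.** *Theorem 1 remains true, with a different $M$, if the bound $a_{\max}$ is replaced by the condition $\sup_\epsilon\mathbb E\|a^{(\epsilon)}\|^4<\infty$.*

*Proof.* Choose $b\ge1$ with $\mathbb E\|a^{(\epsilon)}-s\|^4\le b^4$ for every $\epsilon$ and every permutation matrix $s$. In the proof of Proposition 1, use

$$
d_\mu(q^+)^4\le\|y+z\|^4\le d^4+4d^2\langle y,z\rangle+10d^2\|z\|^2+2\|z\|^4 .
$$

Together with (3), this gives the final bound of (4) with $151$ in place of $33$. For $\mu=\lambda$, that bound is Foster's criterion. Also, $\mathbb P(a=0)>0$, so the empty state is aperiodic and reachable from every state. Hence the steady state exists, and the rest of the proof is unchanged. ∎

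For bounded arrivals, (2) and (3) also give exponential moments. This recovers, for the present model, the logarithmic error obtained in [9].

**Corollary 3.** *In the setting of Theorem 1, the left side of (7) is $O(\log(1/\epsilon))$ as $\epsilon\downarrow0$.*

*Proof.* Let $\epsilon\le\min\{\epsilon_0,1\}$, and use the notation of Proposition 1 with $\mu=\nu$. Put $\beta=\theta/(2b)\le1/2$ and $\rho=\sqrt{1-\beta^2}$, and define $\tau$ by $\tanh(\tau b)=\beta$. Let $c=\langle y,z\rangle/(bd)$, with $c=-1$ if $d=0$. Then $|c|\le1$, and $\mathbb Ec\le-\beta$ by (3).

The right side of (2) equals $\frac{1+c}2(d+b)^2+\frac{1-c}2(d-b)^2$. The function $t\mapsto\cosh(\tau\sqrt t)$ is increasing and convex, and $\sinh t\ge\cosh t-1$ for $t\ge0$. Therefore

$$
\mathbb E\cosh\big(\tau d_\nu(q^+)\big)\le\cosh(\tau d)\cosh(\tau b)-\beta\sinh(\tau d)\sinh(\tau b)\le\rho\cosh(\tau d)+\beta^2/\rho .
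$$

Lemma 2 gives $\mathbb E\cosh(\tau d_\nu(\bar q))\le(1+\rho)/\rho\le3$, so $\mathbb Ee^{\tau d_\nu(\bar q)}\le6$.

Now use $t\le\log(1/\epsilon)+\epsilon e^t$ and $\|\hat u\|\le\min\{\|\hat u\|^2,\sqrt n\}$. In steady state, (10) yields

$$
\tau\,\mathbb E\big[d_\nu(q^+)\|\hat u\|\big]\le2n\epsilon\log(1/\epsilon)+6\sqrt n\,\epsilon .
$$

So the third term of (9) is $O(\log(1/\epsilon))$, and the other two are bounded. ∎

## 5 Conclusion

We have given a short proof of the theorem of Maguluri, Burle and Srikant on the incompletely saturated switch. Its main step is a one-slot comparison with the nearest point of a cone. Applied at the limiting rate, this comparison gives state space collapse, and applied at the actual arrival rate, it gives integrability. The theorem then follows from the first two moments of the projected queue recursion.

## References

1. S. T. Maguluri, S. K. Burle, R. Srikant. Optimal heavy-traffic queue length scaling in an incompletely saturated switch. *Queueing Systems* 88 (2018). arXiv:1611.00745.
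2. S. T. Maguluri, R. Srikant. Heavy traffic queue length behavior in a switch under the MaxWeight algorithm. *Stochastic Systems* 6, 211–250 (2016).
3. L. Tassiulas, A. Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. *IEEE Trans. Automat. Control* 37 (1992).
4. N. McKeown, A. Mekkittikul, V. Anantharam, J. Walrand. Achieving 100% throughput in an input-queued switch. *IEEE Trans. Commun.* 47 (1999).
5. A. L. Stolyar. MaxWeight scheduling in a generalized switch: state space collapse and workload minimization in heavy traffic. *Ann. Appl. Probab.* 14 (2004).
6. D. Shah, D. Wischik. Switched networks with maximum weight policies: fluid approximation and multiplicative state space collapse. *Ann. Appl. Probab.* 22 (2012).
7. A. Eryilmaz, R. Srikant. Asymptotically tight steady-state queue length bounds implied by drift conditions. *Queueing Systems* 72 (2012).
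8. D. Hurtado-Lange, S. T. Maguluri. Heavy-traffic analysis of queueing systems with no complete resource pooling. *Math. Oper. Res.* 47 (2022). arXiv:1904.10096.
9. D. Hurtado-Lange, S. M. Varma, S. T. Maguluri. Logarithmic heavy traffic error bounds in generalized switch and load balancing systems. *J. Appl. Probab.* 59 (2022). arXiv:2003.07821.
10. B. Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. *Adv. Appl. Probab.* 14 (1982).
11. D. Bertsimas, D. Gamarnik, J. N. Tsitsiklis. Performance of multiclass Markovian queueing networks via piecewise linear Lyapunov functions. *Ann. Appl. Probab.* 11 (2001).
12. P. R. Jhunjhunwala, S. T. Maguluri. Heavy traffic joint queue length distribution without resource pooling. arXiv:2206.06504 (2022).
13. S. M. Varma, P. Jhunjhunwala, D. Hurtado-Lange, S. T. Maguluri. Transform method for stochastic processing and matching networks. arXiv:2607.22618 (2026).
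14. D. Blackwell. An analog of the minimax theorem for vector payoffs. *Pacific J. Math.* 6 (1956).
15. N. Walton, K. Xu. Learning and information in stochastic networks and queues. arXiv:2105.08769 (2021).
16. L. Huang, M. J. Neely. Delay reduction via Lagrange multipliers in stochastic network optimization. *IEEE Trans. Automat. Control* 56 (2011).
17. Z. Wang, S. T. Maguluri. Tail bounds for queues with abandonment: constant, moderate, large deviations, and efficient concentration. arXiv:2603.14163 (2026).
18. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency.* Springer (2003).
19. S. P. Meyn, R. L. Tweedie. *Markov Chains and Stochastic Stability*, 2nd edn. Cambridge University Press (2009).

## Appendix: Proof of Lemma 4

List the $n_1$ saturated rows before the $n_2$ saturated columns. Write $I$ and $J$ for identity and all-ones blocks of the appropriate sizes. The Gram matrix $G$ of $\{e_p:p\in L\}$ and its inverse are given by

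$$
G=\begin{pmatrix}nI&J\\J&nI\end{pmatrix},\qquad nG^{-1}=I+\frac ND,\qquad\text{where } N=\begin{pmatrix}n_2J&-nJ\\-nJ&n_1J\end{pmatrix}.
$$

Indeed, block multiplication gives $GN=-D(G-nI)$, so $G(I+N/D)=nI$.

By the normal equations, $\|P\chi^{(ij)}\|^2=h^{\mathsf T}G^{-1}h$, where $h_p=\langle\chi^{(ij)},e_p\rangle$ for $p\in L$. The vector $h$ has a one at row $i$ if $i\le n_1$, a one at column $j$ if $j\le n_2$, and zeros elsewhere. Therefore

$$
n\|P\chi^{(ij)}\|^2=\Big(1+\frac{n_2}D\Big)\mathbf 1_{\{i\le n_1\}}+\Big(1+\frac{n_1}D\Big)\mathbf 1_{\{j\le n_2\}}-\frac{2n}D\,\mathbf 1_{\{i\le n_1,\ j\le n_2\}},
$$

which is (6). ∎
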